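\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\twr}{\operatorname{twr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Le}{\mathrm{L}}
\newcommand{\Ri}{\mathrm{R}}

\begin{document}

\title{The penultimate case of the Erd\H os--Hajnal\\ hypergraph Ramsey problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r_k(k+1,t;n)$ be the least $N$ for which every $k$-uniform hypergraph on $N$ vertices has $k+1$ vertices spanning at least $t$ edges or an independent set of size $n$. In 1972, Erd\H os and Hajnal conjectured that $r_k(k+1,t;n)\ge \twr_{t-1}(cn)$ for $2\le t\le k$, where $\twr$ is the tower function. Mubayi and Suk proved this for $t\le k-2$. We prove it for $t=k-1$, with a logarithmic factor to spare: for every $k\ge 5$,
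$$r_k(k+1,k-1;n)\ge \twr_{k-2}(c\,n\log n).$$
The best previous bound, due to Mubayi, Suk and Zhu, had $n^{1/4}$ in place of $n\log n$. Only the case $t=k$ now remains open. For its first instance $r_4(5,4;n)$, we show that the best lower bound obtainable from a stepping-up coloring that depends only on the positions of first differences is $2^{n^{\Theta(\log\log n)}}$, far below the conjectured double exponential.
\end{abstract}

\section{Introduction}

A $k$-graph is a family of $k$-element subsets, called edges, of a vertex set. A set of vertices is \emph{independent} if it contains no edge. Given a red/blue coloring of the $k$-subsets of a set, we call a subset \emph{blue} if all of its $k$-subsets are blue. The Ramsey number $r_k(s,n)$ is the least $N$ such that every red/blue coloring of the $k$-subsets of $[N]=\{1,\ldots,N\}$ has a blue $n$-set or an $s$-set whose $k$-subsets are all red. Its growth is measured by the tower function, given by $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Throughout, logarithms are to base 2, $k$ and $t$ are fixed, and $n$ is sufficiently large.

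Erd\H os and Hajnal~\cite{EH72} proposed to study how these towers arise by raising the required number of red edges one at a time.

\begin{definition}
Let $r_k(s,t;n)$ be the least $N$ such that every red/blue coloring of the $k$-subsets of $[N]$ has a blue $n$-set or an $s$-set with at least $t$ red $k$-subsets.
\end{definition}

For $s=k+1$ they gave an upper bound of the form $\twr_{t-1}(n^{O(1)})$, and predicted that each additional red edge really does cost an exponential, up to $t=k$. We state their conjecture as it is formulated in~\cite{MS}.

\begin{conjecture}[Erd\H os--Hajnal~\cite{EH72}]\label{conj}
For $2\le t\le k$ there is $c=c(k,t)>0$ such that $$r_k(k+1,t;n)\ge \twr_{t-1}(c\,n).$$
\end{conjecture}

Erd\H os and Hajnal settled the cases $t\le 3$, and Mubayi and Suk~\cite{MS} settled the cases $4\le t\le k-2$. The latter authors also proved that
\begin{equation}\label{upper}
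r_k(k+1,t;n)\le \twr_{t-1}(c'\,n^{k-t+1}\log n)\qquad\hbox{for } 3\le t\le k.
\end{equation}
Their lower bounds missed (\ref{upper}) by the factor $\log n$ when $t=3$ or $k-t$ is even, and by a power of $n$ otherwise. Both gaps were closed very recently. Extending a theorem of Fox and He~\cite{FH} for $k=3$, Mulrenin and Pohoata~\cite{MP} and Bai, Hu, Liu and Wang~\cite{BHLW} supplied the logarithm, and the second paper also removed the dependence on parity.

\begin{theorem}[\cite{BHLW,MS,MP}]\label{known}
For $3\le t\le k-2$, we have $r_k(k+1,t;n)=\twr_{t-1}(\Theta(n^{k-t+1}\log n))$.
\end{theorem}

The stepping-up lemmas behind Theorem~\ref{known} only produce colorings of uniformity at least six. They therefore miss the last two cases of Conjecture~\ref{conj}, which start from $r_5(6,4;n)$ and $r_4(5,4;n)$.

$\bullet$ For $t=k-1$ and $k\ge5$, Mubayi, Suk and Zhu~\cite{MSZ} found the height of the tower. They proved $r_5(6,4;n)\ge 2^{2^{cn^{1/4}}}$, which gives $r_k(k+1,k-1;n)\ge \twr_{k-2}(c\,n^{1/4})$.

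$\bullet$ For $t=k\ge4$ even the height is unknown. The best lower bound is $\twr_{k-2}(n^{c\log\log n})$, due to Fan, Hu, Lin and Lu~\cite{FHLL}.

Our main result proves the conjecture in the first of these cases.

\begin{theorem}\label{main}
For every $k\ge 5$ there is $c=c(k)>0$ such that
$$r_k(k+1,k-1;n)\ge \twr_{k-2}(c\,n\log n).$$
In particular, $r_5(6,4;n)\ge 2^{2^{cn\log n}}$.
\end{theorem}

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds whenever $2\le t\le k-1$.
\end{corollary}

We do not settle the case $t=k$. Our second result shows that the usual method cannot settle it for $k=4$. Order $\{0,1\}^M$ lexicographically, and for $x\ne y$ let $\delta(x,y)$ be the first coordinate in which $x$ and $y$ differ. A coloring of the $k$-subsets of $\{0,1\}^M$ is a \emph{$\delta$-coloring} if the color of $x_1<\cdots<x_k$ is a function of the sequence
$$\delta(x_1,x_2),\ \delta(x_2,x_3),\ \ldots,\ \delta(x_{k-1},x_k).$$
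The coloring in the Erd\H os--Hajnal stepping-up lemma (see~\cite{GRS}) is of this kind, and so are the stepping-up colorings of~\cite{FHLL,MS} and of this paper. To prove Conjecture~\ref{conj} for $k=t=4$ in this way, one would need $M\ge 2^{cn}$.

\begin{theorem}\label{barrier}
If $M\ge n^{61\log\log n}$, then every red/blue $\delta$-coloring of the $4$-subsets of $\{0,1\}^M$ has a blue $n$-set or a $5$-set with at least four red $4$-subsets.
\end{theorem}

{\bf Remarks.}

$\bullet$ Theorem~\ref{barrier} is best possible apart from the constant 61, since the construction in~\cite{FHLL} is a $\delta$-coloring with $M=n^{\Omega(\log\log n)}$. The theorem gives no upper bound on $r_4(5,4;n)$ itself. For comparison, Du, Hu, Liu and Wang~\cite{DHLW} recently showed that $r_4(5,n)=r_4(5,5;n)$ is double exponential in a power of $n$; see also~\cite{FLLN}.

$\bullet$ We do not know whether Theorem~\ref{known} extends to $t=k-1$. By Theorem~\ref{main} and (\ref{upper}), the top of the tower has order between $n\log n$ and $n^2\log n$. The same gap is open for $\log r_3(4,n)$~\cite{CFS}, and our construction cannot be improved without improving the lower bound for that number.

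$\bullet$ The proof of Theorem~\ref{main} steps up a 4-graph and a 3-graph together. Auxiliary colorings have been used in stepping-up arguments before, for instance in~\cite{MSZ}. The new point is that we color certain non-monotone 5-sets by the \emph{complement} of a 3-graph with no clique on four vertices. This forces the binary tree of a blue set to branch at most five times, so only a constant factor is lost in $n$.

\section{The lower bound}

In this section we prove Theorem~\ref{main}. Nearly all of the work is in the case $k=5$, for which we need the following pair of hypergraphs.

\begin{definition}
Let $A$ be a $3$-graph and $G$ a $4$-graph on $[M]$. The pair $(A,G)$ is \emph{$n$-admissible} if
\begin{enumerate}
\item[\rm(i)] no four vertices span four edges of $A$;
\item[\rm(ii)] every five vertices span at most two edges of $G$;
\item[\rm(iii)] if $a<b<c<d$ and $abcd\in G$, then $abc\in A$ and $acd\in A$;
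\item[\rm(iv)] $G$ has no independent set of size $n$.
\end{enumerate}
\end{definition}

We take for $A$ the 3-graph that Conlon, Fox and Sudakov~\cite{CFS} used to bound $r_3(4,n)$ from below. Condition (ii) is enforced by the random labeling of triples from Mubayi and Suk~\cite{MS}. What has to be shown is that $A$ is rich enough for (iii) and (iv) to hold together.

\begin{theorem}\label{base}
There is $c>0$ such that for every sufficiently large $m$ there is a $2m$-admissible pair on at least $2^{cm\log m}$ vertices.
\end{theorem}

\begin{proof}
Set $q=\lfloor m^{1/4}\rfloor$ and $M=\lfloor q^{m/200}\rfloor$. Erd\H os~\cite{E61} proved that there is a triangle-free graph $\Gamma$ on $[q]$ with independence number $O(\sqrt q\log q)$. We only use that its independent sets have size at most $q^{2/3}$. Given maps $\phi:\binom{[M]}{2}\to[q]$ and $\psi:\binom{[M]}{3}\to[4]$, define
\begin{align*}
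A&=\{abc:\ a<b<c,\ \phi(ab)\hbox{ and }\phi(ac)\hbox{ are adjacent in }\Gamma\},\\
P&=\{abcd:\ a<b<c<d,\ abc\in A,\ acd\in A\}.
\end{align*}
Let $G$ consist of those $e=\{a_1<a_2<a_3<a_4\}\in P$ with $\psi(e-a_i)=i$ for all $i\in[4]$.

Conditions (i)--(iii) hold for all $\phi$ and $\psi$. If $a<b<c<d$ spanned four edges of $A$, then $\phi(ab),\phi(ac),\phi(ad)$ would form a triangle in $\Gamma$, which proves (i). For (ii), suppose $Z=\{a_1<\cdots<a_5\}$ and that $Z-a_i$ and $Z-a_l$ are edges of $G$ with $i<l$. Then $\psi(Z-a_i-a_l)$ equals both $l-1$ and $i$. So any two indices that give edges are consecutive, and there are at most two of them. Condition (iii) holds because $G\subset P$.

To obtain (iv), we first choose $\phi$. Let $X\subset[M]$ have size $2m$, and let $Y$ consist of its $m$ largest elements. Call $a\in X\setminus Y$ \emph{bad for $X$} if there is an independent set $I$ of $\Gamma$ such that $\phi(ay)\in I$ for at least $m/8$ vertices $y\in Y$. For uniformly random $\phi$, this has probability at most
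$$2^q\,2^m\,(q^{-1/3})^{m/8}\le q^{-m/25}.$$
These events are independent for distinct $a\in X\setminus Y$. Hence the expected number of sets $X$ with at least $m/2$ bad vertices is at most
$$M^{2m}\,2^m\,q^{-m^2/50}\le 2^m q^{-m^2/100}<1.$$
Fix $\phi$ for which there is no such $X$.

We claim that every $2m$-set $X$ now contains at least $m^4/(256q^2)$ members of $P$. Let $a\in X\setminus Y$ be a vertex that is not bad. Give each $y\in Y$ the label $\phi(ay)$, and join two vertices of $Y$ when their labels are adjacent in $\Gamma$. Put $\theta=m/(8q)$. Let $Y^-$ be the set of vertices with fewer than $\theta$ smaller neighbors, and $Y^+$ the set of vertices with fewer than $\theta$ larger neighbors.

Let $I$ be the set of labels that occur at least $\theta$ times in $Y^-$. If two labels $i,j\in I$ were adjacent, then the largest vertex of $Y^-$ with label $i$ or $j$ would have at least $\theta$ smaller neighbors. So $I$ is independent, and as $a$ is not bad, $|Y^-|\le m/8+q\theta=m/4$. In the same way $|Y^+|\le m/4$. Thus at least $m/2$ vertices $c\in Y$ have at least $\theta$ neighbors $b<c$ and at least $\theta$ neighbors $d>c$, and each such choice gives $abcd\in P$. There are at least $m/2$ choices of $a$, so we obtain at least $(m/2)^2\theta^2=m^4/(256q^2)$ members of $P$, as claimed.

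Finally, choose $\psi$ uniformly at random. A 4-subset of $X$ shares a triple with at most $4(2m-4)$ others. So we can greedily pick $m^3/(2^{11}q^2)$ members of $P$ inside $X$, no two of which share a triple. These belong to $G$ independently, each with probability $4^{-4}$. The expected number of independent $2m$-sets of $G$ is therefore at most
$$M^{2m}\exp\left(-\frac{m^3}{2^{19}q^2}\right)\le q^{m^2/100}\exp\left(-2^{-19}m^{5/2}\right)<1,$$
and some $\psi$ satisfies (iv).
\end{proof}

We describe the stepping-up argument in terms of binary trees, as was done for example in~\cite{HNWY}. To each nonempty $S\subset\{0,1\}^M$ we associate a rooted binary tree $T(S)$ with leaf set $S$. If $|S|=1$, it is a single leaf. Otherwise, let $a$ be the first coordinate that is not constant on $S$, and let $S_0$ and $S_1$ be the parts of $S$ on which this coordinate is 0 and 1. The root of $T(S)$ has \emph{level} $a$, left subtree $T(S_0)$ and right subtree $T(S_1)$, and we say that $S$ \emph{splits as} $|S_0|+|S_1|$.

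We reserve the word \emph{node} for a non-leaf vertex of the tree. The \emph{left descendants} of a node are the vertices of its left subtree, and likewise for right descendants. The following properties are immediate from the definition.

\begin{description}
\item[Property A:] Levels increase strictly along every path from the root. If $S=\{x_1<\cdots<x_r\}$, then the leaves appear in this order from left to right, and $\delta(x_i,x_{i+1})$ is the level of the last common ancestor of $x_i$ and $x_{i+1}$.

\item[Property B:] For $x\in S$ and $|S|\ge 2$, the tree $T(S-x)$ arises from $T(S)$ by deleting $x$ and replacing its parent by its sibling. All remaining nodes keep their levels.
\end{description}

We write trees with brackets, using $i$ for the leaf $x_i$. A \emph{left comb} is a tree in which every right child is a leaf, such as $((((12)3)4)5)$. A \emph{left fork} is a tree of the form $(((12)(34))5)$, and its \emph{key} is the set of levels of the three nodes on the path from the root to $x_1$. \emph{Right combs}, \emph{right forks} and their keys are the mirror images of these. We call $S$ a comb or a fork when $T(S)$ is one. Writing $\delta_i=\delta(x_i,x_{i+1})$, the combs are the sets for which $\delta_1,\delta_2,\ldots$ is monotone. The left forks are the 5-sets with $\delta_4<\delta_2<\min(\delta_1,\delta_3)$, and their key is $\{\delta_4,\delta_2,\delta_1\}$.

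\begin{theorem}\label{stepup}
If there is an $n$-admissible pair on $[M]$, then $r_5(6,4;12n)>2^M$.
\end{theorem}

\begin{proof}
Let $(A,G)$ be the pair. Color a 5-subset of $\{0,1\}^M$ red if

$\bullet$ it is a comb whose four levels form an edge of $G$, or

$\bullet$ it is a fork whose key is \emph{not} an edge of $A$.

\noindent All other 5-sets are blue. Complementing every coordinate exchanges left and right and preserves levels, so it preserves the coloring.

We first show that a set $S=\{x_1<\cdots<x_6\}$ contains at most three red 5-sets. Put $e_i=S-x_i$. Every red 5-set splits as $4+1$ or $1+4$. So if $S$ splits as $3+3$ then no $e_i$ is red, and if it splits as $4+2$ or $2+4$ then at most two are. By symmetry we may assume that $S$ splits as $5+1$. Then $e_1,\ldots,e_5$ all split as $4+1$. We will repeatedly use the following observation.

{\bf Fact:} A red 5-set that does not split as $1+4$ is a left comb or a left fork, so its first two leaves are siblings.

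Let $r$ be the number of leaves in the subtree rooted at the sibling of $x_1$ in $T(S)$.

{\bf Case 1.} $r\ge3$. In each of $e_2,\ldots,e_5$, the sibling of $x_1$ is still a node. By the Fact, these four sets are blue.

{\bf Case 2.} $r=2$. Each of $T(e_4),T(e_5),T(e_6)$ has $(1(23))$ as a subtree. So none of them splits as $1+4$, and by the Fact all three are blue.

{\bf Case 3.} $r=1$. The right subtrees that hang between $(12)$ and the root of $T(e_6)$ have three leaves in total. This leaves four possibilities.

\emph{Case 3.1.} $T(S)=(((12)Q)6)$, where $Q$ has three leaves. Then $e_1$ and $e_2$ are blue by the Fact, and $e_6$ is blue because it splits as $2+3$.

\emph{Case 3.2.} $T(S)=((((12)3)(45))6)$. Let $a<b<c<d$ be the levels on the path from the root to $x_1$. The set $e_6$ splits as $3+2$ and is blue. The sets $e_4,e_5$ are left combs with levels $a,b,c,d$, and $e_1,e_2$ are left forks with key $abc$. If $abcd\notin G$, then $e_4$ and $e_5$ are blue. If $abcd\in G$, then $abc\in A$ by (iii), so $e_1$ and $e_2$ are blue. Either way three sets are blue.

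\emph{Case 3.3.} $T(S)=((((12)(34))5)6)$. Again let $a<b<c<d$ be the levels on the path from the root to $x_1$. The sets $e_1,e_2$ are blue by the Fact. The sets $e_3,e_4$ are left combs with levels $a,b,c,d$, and $e_5$ is a left fork with key $acd$. If $abcd\notin G$, then $e_3$ is blue. If $abcd\in G$, then $acd\in A$ by (iii), so $e_5$ is blue.

\emph{Case 3.4.} $T(S)$ is a left comb, with levels $a<b<c<d<f$. Then $e_1,\ldots,e_6$ are left combs with level sets
$$abcd,\quad abcd,\quad abcf,\quad abdf,\quad acdf,\quad bcdf.$$
By (ii), at most three of them are red.

It remains to show that every blue set $S$ has fewer than $12n$ elements. We may assume $|S|\ge2$. Call a node of $T(S)$ \emph{branching} if both of its children are nodes, and \emph{terminal} if both are leaves.

{\bf Claim 1.} $T(S)$ has at most five branching nodes.

Suppose that $u_1,u_2,u_3$ are branching nodes and each is a left descendant of the one before. Let $u_4$ be the left child of $u_3$, which is a node. For $1\le i<j<l\le4$, the node $u_j$ is branching. So we can pick one leaf from each subtree of $u_l$, two leaves from the right subtree of $u_j$, and one leaf from the right subtree of $u_i$. These five leaves form a left fork whose key consists of the levels of $u_i,u_j,u_l$. The fork is blue, so its key lies in $A$. Hence the levels of $u_1,\ldots,u_4$ span four edges of $A$, contrary to (i). The same holds with right in place of left.

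Now record, for each branching node $u$, the turns that the path from the root to $u$ makes at the branching nodes above $u$. Distinct branching nodes receive distinct words, since their last common ancestor is branching. We have just shown that no word contains a letter twice. So the only possible words are the empty word, L, R, LR and RL. This proves Claim~1.

{\bf Claim 2.} Every path from the root of $T(S)$ contains at most $2n-3$ nodes.

Suppose a path contains $2n-2$ nodes. At $n-1$ of the first $2n-3$ it turns in the same direction, say left. Together with the last node, these form a sequence of $n$ nodes in which each is a left descendant of the one before. Given any four of them, pick a leaf from the right subtree of each and a leaf from the left subtree of the last. This gives a blue left comb with the four corresponding levels. So the $n$ levels form an independent set of $G$, contrary to (iv). This proves Claim~2.

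The number of terminal nodes is one more than the number of branching nodes, so it is at most six. Each of the $|S|-1$ nodes lies on a path from the root to a terminal node. Therefore $|S|-1\le 6(2n-3)$, and $|S|<12n$.
\end{proof}

\emph{Proof of Theorem~\ref{main}.} Apply Theorems~\ref{base} and~\ref{stepup} with $m=\lfloor n/24\rfloor$. They give
$$r_5(6,4;n)\ge r_5(6,4;24m)>2^{2^{cm\log m}},$$
which is the case $k=5$. The stepping-up theorem of Mubayi and Suk~\cite{MS} states that
$$r_k(k+1,t;2kn)>2^{r_{k-1}(k,t-1;n)-1}\qquad\hbox{for } k\ge6 \hbox{ and } 5\le t\le k+1.$$
Taking $t=k-1$, the result follows by induction on $k$. \hfill$\Box$

\medskip
Corollary~\ref{cor} follows, since the cases $t\le3$ and $4\le t\le k-2$ are covered by~\cite{EH72} and~\cite{MS}. Note also that by (i), (iii) and (iv), an $n$-admissible pair has fewer than $r_3(4,n)$ vertices. This justifies the second remark in the introduction.

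\section{The upper bound for $\delta$-colorings}

In this section we prove Theorem~\ref{barrier}. Fix a $\delta$-coloring of the 4-subsets of $\{0,1\}^M$ with no blue $n$-set, in which every 5-set contains at most three red 4-sets. We will show that $M<n^{61\log\log n}$.

From now on, a \emph{tree} is a rooted binary tree whose nodes carry levels from $[M]$ that increase strictly along each path from the root. A single leaf counts as a tree. Every tree equals $T(S)$ for some $S$: give each leaf the vector with 1's exactly at the levels where its path turns right. By Property~A, the color of a 4-set depends only on its tree. So by Property~B we may call a tree \emph{blue} if the sets that realize it are blue, and every blue tree has fewer than $n$ leaves.

A tree with four leaves is called \emph{balanced} if both children of its root are nodes. Otherwise its three nodes lie on a path. We then denote it by $[a,b,c]_{\sigma\tau}$, where $a<b<c$ are the levels and $\sigma,\tau\in\{\Le,\Ri\}$ are the turns of the path at $a$ and at $b$. For $a\in[M]$, we make the following definitions.

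$\bullet$ $F_{\sigma\tau}(a)$ is the graph on $[M]$ whose edges are the pairs $bc$ with $a<b<c$ and $[a,b,c]_{\sigma\tau}$ red. The family of these four graphs is $\cF(a)$.

$\bullet$ $N_\sigma(a)$ is the set of all $b$ such that $[a,b,c]_{\sigma\tau}$ is red for some $c$ and $\tau$, and $N(a)=N_\Le(a)\cup N_\Ri(a)$.

A tree \emph{avoids} a family of graphs on $[M]$ if the levels of a node and of one of its descendants are never adjacent in any of these graphs. Observe that a tree with no level in $N(a)$ avoids $\cF(a)$.

\medskip
{\bf Claim 3.} Every graph $F_{\sigma\tau}(a)$ is triangle-free.

\begin{proof}
Suppose $b<c<d$ form a triangle. Consider the tree with five leaves whose nodes form a path with levels $a,b,c,d$ and turns $\sigma,\tau,\tau$. Deleting either child of the node $d$ gives $[a,b,c]_{\sigma\tau}$. Deleting the leaf child of $c$ gives $[a,b,d]_{\sigma\tau}$, and deleting that of $b$ gives $[a,c,d]_{\sigma\tau}$. These are four red 4-sets in a 5-set, a contradiction.
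\end{proof}

{\bf Claim 4.} Let $T$ be a tree whose root has level $a$. Suppose that both subtrees of the root are blue and avoid $\cF(a)$, and that for some $\sigma$, all levels of the subtree on side $\sigma$ lie in $N_\sigma(a)$. Then $T$ is blue.

\begin{proof}
Four leaves on the same side of the root form a blue set by assumption. So do three leaves on one side and one on the other, because both subtrees avoid $\cF(a)$. Two leaves on each side form a balanced tree $B$ with root level $a$. Its node on side $\sigma$ has a level $b\in N_\sigma(a)$, and its other node has some level $d$.

Choose $c$ and $\tau$ with $[a,b,c]_{\sigma\tau}$ red. In this tree, replace the leaf child of the root by a node of level $d$ with two leaves. In the resulting tree with five leaves, deleting either child of the node $d$ gives the red tree $[a,b,c]_{\sigma\tau}$, and deleting either child of the node $c$ gives $B$. Hence $B$ is blue.
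\end{proof}

Claim~4 lets us join two blue trees, at the price of restricting their levels. When $N(a)$ is dense we use it to double a tree. When these sets are sparse, we use it to attach many trees along a path. Since the density may change as the set of available levels shrinks, we keep track of all scales at once.

\medskip
\emph{Proof of Theorem~\ref{barrier}.} Let $h=\lceil\log n\rceil\ge16$ and $L_j=h^{2^j}$, and let $J$ be the least integer with $L_J\ge n$. Then $1\le J\le \log h+1$. Put $\gamma_0=2$, and $\gamma_j=L_j$ for $1\le j<J$. We maintain a set $U\subset[M]$ and, for each $0\le j<J$, a real number $g_j$ and a family $\cG_j$ of triangle-free graphs on $[M]$ with the following property.

\begin{description}
\item[Property C:] No blue tree with at least $g_j$ leaves has all of its levels in $U$ and avoids $\cG_j$.
\end{description}

We start with $U=[M]$, $g_j=n$ and $\cG_j=\emptyset$. Shrinking $U$ preserves Property~C for every $j$. We use two kinds of \emph{moves of scale $j$}, each of which replaces $U$ by a subset of size at least $L_j^{-6}|U|$. A \emph{cleaning move} also removes a graph from $\cG_j$. A \emph{dividing move} also adds at most four graphs to $\cG_j$ and divides $g_j$ by $\gamma_j$.

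Let $s_j$ be the number of dividing moves of scale $j$ made so far. Property~C applied to a single leaf shows that $g_j>1$. So at all times
\begin{equation}\label{moves}
\gamma_j^{s_j}<n\qquad\hbox{and}\qquad |\cG_j|\le 4s_j\le 4h.
\end{equation}
We now show that a move preserving Property~C exists whenever $|U|\ge2n$.

{\bf Case 1.} In some graph $F\in\cG_j$, some vertex has at least $L_j^{-6}|U|$ neighbors in $U$. Replace $U$ by the set of these neighbors. As $F$ is triangle-free, it has no edge inside the new $U$, so we may remove it from $\cG_j$. This is a cleaning move.

{\bf Case 2.} There is no such vertex. Then for each $j<J$, every vertex has at most
\begin{equation}\label{degree}
4hL_j^{-6}|U|\le \tfrac14L_j^{-4}|U|
\end{equation}
neighbors in $U$ in the union of the graphs in $\cG_j$. Set $W_1=U$. As long as $W_i\neq\emptyset$, let
$$a_i=\min W_i\qquad\hbox{and}\qquad B_i=N(a_i)\cap W_i.$$
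The \emph{scale} of $i$ is the least $j<J$ with $|B_i|\ge L_j^{-4}|U|$, or $J$ if there is no such $j$. If $i$ has scale $j<J$, let $D_i$ be the set of neighbors of $a_i$ in $U$ in the graphs of $\cG_j$. If $i$ has scale $J$, let $D_i=\emptyset$. By (\ref{degree}), $|D_i|\le|B_i|/4$. Now put
$$W_{i+1}=W_i\setminus(\{a_i\}\cup B_i\cup D_i).$$

For $i<i'$ we have $a_i<a_{i'}$ and $a_{i'}\notin N(a_i)$. Hence a comb with levels $a_1,a_2,\ldots$ is blue, by repeated use of Claim~4 with a single leaf on side $\sigma$. So this process exhausts $U$ in fewer than $n$ steps.

We claim that either some index has scale 0, or for some $1\le j<J$ at least $L_j$ indices have scale $j$. Suppose not. Then every index has positive scale, and for each $1\le j\le J$ fewer than $L_j$ indices have scale $j$; for $j=J$ this follows from $n\le L_J$. An index of scale $j\geq 1$ satisfies $|B_i|<L_{j-1}^{-4}|U|=L_j^{-2}|U|$. Therefore
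$$|U|\le n+\frac54\sum_i|B_i|\le n+\frac54\sum_{j=1}^J\frac{|U|}{L_j}<n+\frac{|U|}2,$$
which contradicts $|U|\ge2n$.

Fix a scale $j<J$ given by this claim, and let $I$ be the set of indices of scale $j$. For $i\in I$, choose $\sigma_i$ with $|N_{\sigma_i}(a_i)\cap W_i|\ge|B_i|/2$, and put
$$U_i=(N_{\sigma_i}(a_i)\cap W_i)\setminus D_i.$$
Then $|U_i|\ge|B_i|/4\ge L_j^{-6}|U|$. Suppose that for every $i\in I$ there is a blue tree $T_i$ that has at least $g_j/\gamma_j$ leaves, has all of its levels in $U_i$, and avoids $\cG_j\cup\cF(a_i)$. We derive a contradiction to Property~C.

\emph{Case 2.1.} $j=0$. Take any $i\in I$, and attach two copies of $T_i$ to a root of level $a_i$. The resulting tree is blue by Claim~4. It avoids $\cG_0$ because $U_i\cap D_i=\emptyset$, and it has at least $g_0$ leaves, a contradiction.

\emph{Case 2.2.} $j\ge1$. Start with a single leaf and run through $i\in I$ in decreasing order. At step $i$, create a root of level $a_i$ with $T_i$ on side $\sigma_i$ and the current tree on the other side. All levels of the current tree lie in $W_{i+1}$, so they exceed $a_i$ and lie outside $N(a_i)\cup D_i$. In particular, the current tree avoids $\cF(a_i)$, and the new tree is blue by Claim~4. The new tree also avoids $\cG_j$, since neither $U_i$ nor $W_{i+1}$ meets $D_i$. The final tree has its levels in $U$ and has at least $|I|g_j/L_j\ge g_j$ leaves, a contradiction.

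So for some $i\in I$ there is no such tree $T_i$. Replace $U$ by $U_i$, divide $g_j$ by $\gamma_j$, and add the graphs of $\cF(a_i)$ to $\cG_j$. They are triangle-free by Claim~3, and Property~C still holds. This is a dividing move.

Each cleaning move removes a graph that was added by a dividing move of the same scale. So there are at most $5s_j$ moves of scale $j$, and by (\ref{moves}) the procedure stops. When it stops, $|U|<2n$. Again by (\ref{moves}), we have $L_0^{s_0}=(2^{s_0})^{\log h}\le n^{\log h}$, and $L_j^{s_j}\le n$ for $1\le j<J$. Hence
$$2n>|U|\ge M\prod_{j=0}^{J-1}L_j^{-30s_j}\ge M\,n^{-30\log h-30(J-1)}\ge M\,n^{-60\log h}.$$
For large $n$ this gives $M<n^{61\log\log n}$, as required. \hfill$\Box$

\end{document}
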